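\documentclass[twocolumn,amsmath,amssymb,nofootinbib,pra]{revtex4}
\newtheorem{result}{Result}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Exact fast Poincar\'e recurrence in an interacting Bose-Einstein condensate:\\ Knotted and reconnecting vortex lines that return without twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fast Poincar\'e recurrence of quantum vortices in a periodic box is studied analytically. In quantum lattice-gas simulations of the three-dimensional Gross-Pitaevskii equation this recurrence is approximate, and the interaction destroys it by twisting the vortex lines a little more in each cycle. We prove that there are interacting condensates for which it is exact. Their period is the free period $L^2/2\pi$, and they exist for every sufficiently weak coupling, with no excluded values. Their vortex topology is arbitrary: given any finite list of knots and links, there is a periodic solution whose entire vortex set forms each of them in turn, once per cycle and forever. Nearly straight quadrupolar lines and prescribed reconnection events can be made to recur in the same way. Rescaling gives such solutions, on a sublattice of cells, at every coupling strength. The construction has no small divisors. It uses plane waves of equal amplitude whose wave vectors form no right angle, and for such wave vectors equal amplitudes are also necessary.
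\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian fluid that has become tangled is not expected to untangle in any observable time. It was therefore surprising when Yepez, Vahala, and Vahala \cite{YVV} saw a simulated Bose-Einstein condensate (BEC) do so. They applied a unitary lattice-gas algorithm to the Gross-Pitaevskii (GP) equation
\begin{equation}
\label{GP}
i\partial_t\phi=-\nabla^2\phi+(g|\phi|^2-\mu)\phi
\end{equation}
in a periodic cube of side $L$. Straight vortex lines, the zeros of $\phi$, evolved into a tangle and then reassembled after a time proportional to $L^2$. The effect was seen for simple initial states and nearly vanishing $g$. With the interaction turned on, the lines came back carrying Kelvin waves, which grew from cycle to cycle until the recurrence was lost. Larger simulations confirmed the approximate recurrence at small interaction energy \cite{Vahala11}.

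For $g=\mu=0$ the recurrence is the Talbot revival \cite{BerryKlein}: all plane waves in the box share the period
\begin{equation}
T=L^2/2\pi .
\end{equation}
Here we ask whether a changing vortex tangle can keep this period exactly when $g\neq0$. It can, however complicated the tangle is.

Our findings are the following:
\begin{enumerate}
\item Take any finite sum of free plane waves with amplitudes $\pm1$ whose wave vectors form no right angle. It continues to an analytic solution of (\ref{GP}) with period exactly $T$, for all sufficiently small $g$ of either sign (Result~\ref{exist}).
\item Given any links $\Gamma_1,\dots,\Gamma_J$, one of these solutions is vortex-free at $t=0$ and later in each cycle has \emph{entire} vortex set isotopic to $\Gamma_1,\dots,\Gamma_J$ in turn (Result~\ref{main}). This is the main result.
\item The list may include two orthogonal quadrupoles of nearly straight lines, which then return forever with no accumulated twist. Prescribed reconnection events can also be made to recur.
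\item At arbitrary coupling the same holds in each of $\lambda^3$ subcells, with period $T/\lambda^2$, for every large enough integer $\lambda$.
\item For real amplitudes on wave vectors with no right angle, equality of the moduli is necessary as well as sufficient for exact recurrence at weak coupling (Result~\ref{converse}).
\end{enumerate}
All of these are proved below. No simulation is used.

\subsection{Relation to earlier work}

The closest existence theorem is that of Gentile and Procesi \cite{GP08,GP09}. They construct time-periodic wave packets of the completely resonant cubic Schr\"odinger equation in any dimension, with Dirichlet walls. Their frequency is detuned from the linear one, which creates small divisors and restricts it to a Cantor set. Quasi-periodic solutions on tori \cite{PP,Wang} also require the exclusion of parameters. These works do not prescribe vortices. The nonlinear Talbot effect of Ref.~\cite{ET} is a different phenomenon, concerning the roughness of one-dimensional solutions.

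The closest theorem on vortices is that of Enciso and Peralta-Salas \cite{EPS}. They realize any generic reconnection scenario, at a small length scale, in a GP solution on $\R^3$, and they also treat the torus. Their main theorem follows the event for a bounded time, and the prescribed curves are some of the components of the vortex set. Here the events repeat exactly for all time, and at the selected instants there are no other vortices in the box.

Several tools are borrowed. Splitting the linearized resonant equation into finite blocks and inverting them by parity goes back to Refs.~\cite{GP08,GP09}. The bound on the block size is a qualitative form of Bourgain's separation lemma \cite{Bourgain}. The right-angle geometry of resonances is familiar from Refs.~\cite{CKSTT,PP}. Products of Barker polynomials were used in Ref.~\cite{CEF} to obtain a large minimum modulus, and our random choice of modes is a version of Maurey's sampling argument \cite{Pisier}. Placing the vortices at a small scale follows Ref.~\cite{EPS}.

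\subsection{Overview of the construction}

We hold the period fixed at $T$ and let the chemical potential absorb the nonlinear frequency shift. Every nonresonant divisor is then a nonzero integer. The price is that all occupied modes must receive the same shift, which forces their amplitudes to be equal. Section~\ref{sec:exist} shows that nothing else obstructs the continuation.

Equal amplitudes leave only the wave vectors and signs free. Section~\ref{sec:patterns} shows that this is enough, because a desired Fourier amplitude can be encoded as the probability that a mode is present. We build a vortex-free background in this way and superpose pulses that focus at chosen times. Section~\ref{sec:tangles} reads off the vortices, and Sec.~\ref{sec:kelvin} explains why other initial states twist.

\section{Exactly recurrent condensates}
\label{sec:exist}

Until Sec.~\ref{sec:scaling} we take $L=2\pi$, so that $T=2\pi$. The free modes are
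\begin{equation}
e_k(x,t)=e^{i(k\cdot x-|k|^2t)},\qquad k\in\Z^3 .
\end{equation}
Call a finite set $S\subset\Z^3$ \emph{right-angle-free} if $(p-p')\cdot(p''-p')\neq0$ for all $p,p',p''\in S$ with $p\neq p'$ and $p''\neq p'$.

Let $\cA$ be the space of series $u=\sum u_{k,n}e^{i(k\cdot x-nt)}$, $(k,n)\in\Z^3\times\Z$, with \emph{real} coefficients and finite norm
\begin{equation}
\|u\|=\sum_{k,n}|u_{k,n}|\,e^{|k_1|+|k_2|+|k_3|+|n|}.
\end{equation}
This is a real Banach algebra, and complex conjugation acts on it isometrically. Its elements are analytic and $2\pi$-periodic in all variables, and the norm controls every derivative. Reality of the coefficients means that $u(-x,-t)=\overline{u(x,t)}$.

\begin{result}
\label{exist}
Let $S$ be right-angle-free with $m\geq1$ points, let $\sigma_k=\pm1$, and put
\begin{equation}
\label{seed}
\phi_0=\sum_{k\in S}\sigma_ke_k .
\end{equation}
There are $g_0>0$ and an analytic curve $g\mapsto\phi_g\in\cA$, $|g|<g_0$, passing through $\phi_0$, such that $\phi_g$ solves (\ref{GP}) with $\mu=(2m-1)g$. Moreover,
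\begin{equation}
\label{half}
\phi_g\bigl(x+(\pi,\pi,\pi),t+\pi\bigr)=\phi_g(x,t).
\end{equation}
\end{result}

The proof occupies the next three subsections.

\subsection{Effective resonant equation}

Put $\nu=2m-1$ and $N(\phi)=(|\phi|^2-\nu)\phi$. Equation (\ref{GP}) reads $D\phi=gN(\phi)$, where $D=i\partial_t+\nabla^2$ multiplies the coefficient $(k,n)$ by the integer $n-|k|^2$. Let $\Pi$ project onto the resonant modes $n=|k|^2$, and let $\Pi^\perp=1-\Pi$. Then $D^{-1}\Pi^\perp$ has norm at most one. Define
\begin{equation}
\label{F}
\mathcal F(\phi,g)=\Pi N(\phi)+\Pi^\perp\phi-gD^{-1}\Pi^\perp N(\phi).
\end{equation}
This is a polynomial map from $\cA\times\R$ to $\cA$. Separating its $\Pi$ and $\Pi^\perp$ parts shows that every zero of $\mathcal F$ solves (\ref{GP}).

The product $e_p\bar e_{p'}e_{p''}$ has wave vector $k=p-p'+p''$ and frequency $n=|p|^2-|p'|^2+|p''|^2$, so
\begin{equation}
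\label{angle}
|k|^2-n=2(p-p')\cdot(p''-p').
\end{equation}
For three points of $S$ this vanishes only when $p=p'$ or $p''=p'$. Each case contributes $m\phi_0$ to $\Pi(|\phi_0|^2\phi_0)$, and their overlap contributes $\phi_0$. Hence $\Pi(|\phi_0|^2\phi_0)=\nu\phi_0$ and $\mathcal F(\phi_0,0)=0$.

The derivative of $N$ at $\phi_0$ is
\begin{equation}
N'w=(2|\phi_0|^2-\nu)w+\phi_0^2\bar w .
\end{equation}
Let $M$ be the restriction of $\Pi N'$ to $\Pi\cA$. By (\ref{angle}),
\begin{equation}
\label{M}
\begin{split}
Me_k={}&\bigl(1+\mathbf 1_S(k)\bigr)e_k
+2\sum_{(p,p')}\sigma_p\sigma_{p'}\,e_{k+p-p'}\\
&+2\sum_{\{p,p'\}}\sigma_p\sigma_{p'}\,e_{p+p'-k}.
\end{split}
\end{equation}
The first sum is over ordered pairs of distinct points of $S$ with $(p-p')\cdot(k-p')=0$. The second is over unordered pairs of distinct points with $(p-k)\cdot(p'-k)=0$. The diagonal term collects the cases $p=p'$. These give $2m-\nu=1$ from the first part of $N'$, and one more from $\phi_0^2\bar e_k$ when $p=p'=k$.

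A term of the first sum joins $k$ to $k'$ when
\begin{equation}
\label{edge1}
k'-k=p-p',\quad |k'|^2-|k|^2=|p|^2-|p'|^2 ,
\end{equation}
and a term of the second sum does so when
\begin{equation}
\label{edge2}
k'+k=p+p',\quad |k'|^2+|k|^2=|p|^2+|p'|^2 .
\end{equation}
The first relation is unchanged by exchanging $(k,p)$ with $(k',p')$, and the second by exchanging $k$ with $k'$. So the matrix of $M$ is symmetric.

For $k\in S$, the absence of right angles forces $p'=k$ in the first sum and $k\in\{p,p'\}$ in the second. Thus
\begin{equation}
Me_k=4\sigma_k\phi_0-2e_k\qquad(k\in S).
\end{equation}
The modes of $S$ therefore span an invariant block, with eigenvalues $4m-2$ and (if $m>1$) $-2$. This block is invertible. By symmetry it is decoupled from the remaining modes, on which
\begin{equation}
\label{odd}
M=1+2A ,
\end{equation}
where $A$ has integer entries of modulus at most $2m$.

\subsection{Resonant clusters}

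Join $k,k'\notin S$ by an edge if $A_{k'k}\neq0$, and call the connected components \emph{clusters}. Let $p_{\max}=\max_{p\in S}|p|$ and $B=1+2p_{\max}+2p_{\max}^2$. By (\ref{edge1}) and (\ref{edge2}), every edge satisfies
\begin{equation}
\label{step}
|k'-k|\le B,\qquad \bigl||k'|^2-|k|^2\bigr|\le B .
\end{equation}
A \emph{chain} is a sequence of distinct lattice points $k^{(0)},k^{(1)},\dots$ whose consecutive members satisfy (\ref{step}). We show that chains have bounded length.

We claim that a chain whose steps span at most $d$ dimensions has at most $n_d$ steps, where $n_d$ depends only on $B$ and $d$. Clearly $n_0=0$. Suppose the steps span a space $V$ of dimension $d$ and number more than $n_{d-1}$. By induction, any $n_{d-1}+1$ consecutive steps span $V$.

Fix a point $k^{(i)}$ and a run of $n_{d-1}+1$ steps containing it. For a step $v=k^{(j+1)}-k^{(j)}$ in this run, (\ref{step}) gives $|2k^{(j)}\cdot v+|v|^2|\le B$, so $|k^{(j)}\cdot v|\le B^2$. Since $|k^{(i)}-k^{(j)}|\le(n_{d-1}+1)B$, we get
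\begin{equation}
|k^{(i)}\cdot v|\le(n_{d-1}+2)B^2 .
\end{equation}
This holds for all $v$ in some basis of $V$ made of integer vectors of length at most $B$. There are finitely many such bases. Hence the orthogonal projection of $k^{(i)}$ onto $V$ is bounded by a constant $C$ depending only on $B$ and $d$. Because $k^{(i)}-k^{(0)}\in V$, the whole chain lies within distance $2C$ of $k^{(0)}$. Its points are distinct, so their number is bounded, which proves the claim.

Any two points of a cluster are joined by a chain of at most $n_3$ steps. The clusters therefore have uniformly bounded size. Also, the weight of $e_k$ in the norm of $\cA$ varies by at most a factor $e^{3n_3B}$ over a cluster.

\subsection{Continuation in the coupling}

On each cluster, (\ref{odd}) is an integer matrix congruent to the identity modulo $2$. Its determinant is odd, so it is invertible. The sizes and entries are bounded, so only finitely many different matrices occur, and their inverses are uniformly bounded. With the bound on the weights, this shows that $M$ has a bounded inverse on $\Pi\cA$.

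The derivative of $\mathcal F(\cdot,0)$ at $\phi_0$ is $w\mapsto\Pi N'w+\Pi^\perp w$. Its inverse is the bounded map
\begin{equation}
f\mapsto\Pi^\perp f+M^{-1}\bigl(\Pi f-\Pi N'\Pi^\perp f\bigr).
\end{equation}
The analytic implicit function theorem now gives a locally unique analytic curve $\phi_g$ with $\mathcal F(\phi_g,g)=0$.

The translation in (\ref{half}) multiplies the coefficient $(k,n)$ by $(-1)^{k_1+k_2+k_3+n}$. It commutes with $\mathcal F$, and it fixes $\phi_0$ because $|k|^2\equiv k_1+k_2+k_3\pmod 2$. By uniqueness it fixes $\phi_g$. This proves Result~\ref{exist}.

\subsection{Arbitrary coupling strength via rescaling}
\label{sec:scaling}

Now let $L$, $g$, and the mean density $\rho>0$ be given. For an integer $\lambda\geq1$ put $\kappa=2\pi\lambda/L$. The function
\begin{equation}
\label{scale}
\phi(x,t)=\alpha\,\phi_{g'}(\kappa x,\kappa^2t),\qquad\alpha>0,
\end{equation}
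solves (\ref{GP}) with coupling $\kappa^2g'/\alpha^2$ and $\mu=\kappa^2\nu g'$. Its mean density is $\alpha^2\varrho(g')$, where $\varrho(g')=m+O(g')$ is the conserved mean of $|\phi_{g'}|^2$. To match the given values we need
\begin{equation}
g'\varrho(g')=g\rho/\kappa^2,\qquad \alpha^2=\rho/\varrho(g').
\end{equation}
The continuous function $g'\varrho(g')$ takes every value in a neighborhood of zero. So there is $\gamma_0>0$ such that these equations are solvable, with $g'$ in any preassigned neighborhood of zero, whenever
\begin{equation}
\label{range}
|g|\rho L^2<\gamma_0\lambda^2 .
\end{equation}
The solution then has spatial period $L/\lambda$ and time period $T/\lambda^2$. Every $g$ is covered by some $\lambda$, and $\lambda=1$ covers a whole interval of weak couplings.

The value of $\mu$ is immaterial for the flow. Changing it multiplies $\phi$ by a spatially uniform phase, which leaves the density, velocity, and vortices unchanged.

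\subsection{Matching the lattice-gas periods}

By (\ref{half}), the state already reappears at $T/2=L^2/4\pi$, shifted by half a box diagonal. This time equals $2037$ for $L=160$ and $20\,861$ for $L=512$. The recurrence times reported in Ref.~\cite{YVV} on these grids are $2020$ and $20\,900$ steps. For $L=1200$ we have $T=229\,183$, and Ref.~\cite{Vahala11} reports a full recurrence at $230\,000$ steps. The period of our solutions is thus the one observed in those simulations.

\section{Vortex patterns}
\label{sec:patterns}

We return to $L=2\pi$. A \emph{pattern} is a function
\begin{equation}
f(y)=f^0(y_1,y_2,y_3)+f^1(y_2,y_3)+f^2(y_1,y_3),
\end{equation}
where each term is a complex Schwartz function of the variables shown. The first term will describe closed loops, and the other two will describe lines that cross the box. The $C^r$ norm is the largest supremum of a derivative of order at most $r$.

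\begin{result}
\label{approx}
Fix patterns $f_1,\dots,f_J$, times $0<\tau_1<\dots<\tau_J<2\pi$, an integer $r\geq1$, and $R,\varepsilon>0$. Put $f_0=0$ and $t_0=0$. Then there exist
\begin{itemize}
\item a wave $\phi_0$ of the form (\ref{seed}) with $S$ right-angle-free;
\item a scale $K\geq R$, a point $x_*$, a constant $c\neq0$, and times $t_j$ with $|t_j-\tau_j|<\varepsilon$;
\item a smooth function $b(y_3)$ with $|b|\geq1$ everywhere and $\|b-1\|_{C^r[-R,R]}<\varepsilon$;
\end{itemize}
such that, for $j=0,\dots,J$,
\begin{equation}
\label{target}
\begin{split}
\Bigl\|\frac1c\,\phi_0\Bigl(x_*+\frac yK,\,t_j+\frac s{K^2}\Bigr)\qquad&\\
-\,b(y_3)-e^{is\nabla^2}f_j(y)&\Bigr\|_{C^r(Y)}<\varepsilon .
\end{split}
\end{equation}
Here $Y=\{(y,s):y\in[-\pi K,\pi K]^3,\ |s|\le R\}$.
\end{result}

Note that $Y$ covers the whole box. This is what will exclude unwanted vortices.

We make two preparations. First, a smooth cutoff in Fourier space changes each $e^{is\nabla^2}f_j$ by less than $\varepsilon/5$ in $C^r(\R^4)$. So we may assume that the transforms of all terms of all patterns vanish for $|\xi|_\infty>\Lambda$, where $\Lambda\geq1$. Below, $C$ denotes constants that depend only on these band-limited patterns, $r$, and $R$.

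Second, take a large odd prime $q$, and set $t_j=2\pi a_j/q$ with $a_0=0$. Choose the integers $a_1,\dots,a_J$ successively so that $a_j\not\equiv\pm a_i\pmod q$ for $0\le i<j$. Each choice must avoid fewer than $2J$ residues, so $|t_j-\tau_j|<\varepsilon$ can be arranged for large $q$. As $q$ is odd, $2a_j\not\equiv0$ for $j\geq1$ too.

The construction depends on one more integer $\ell$, and we put $K=5^{3\ell}$. The symbol $o(1)$ refers to $\ell\to\infty$ with $q$ fixed.

\subsection{Vortex-free background}

The Barker polynomial $P_1(z)=1+z+z^2-z^3+z^4$ satisfies
\begin{equation}
|P_1(e^{i\theta})|^2=3+2\cos2\theta+4\cos^22\theta\geq\tfrac{11}4 .
\end{equation}
By uniqueness of base-five expansions, the product
\begin{equation}
P(z)=\prod_{i=0}^{\ell-1}P_1(z^{5^i})=\sum_{n=0}^{5^\ell-1}\beta_nz^n
\end{equation}
has coefficients $\beta_n=\pm1$. Its minimum modulus $h$ on the unit circle obeys
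\begin{equation}
\label{h}
(11/4)^{\ell/2}\le h\le5^{\ell/2},
\end{equation}
where the upper bound follows from Parseval's identity. The background is the free wave
\begin{equation}
U=\sum_{n=0}^{5^\ell-1}\beta_n\,e_{(0,0,qn)} .
\end{equation}
Since $q^2n^2t_j\in2\pi\Z$, we have $U(x,t_j)=P(e^{iqx_3})$ for every $j$.

Choose $x_*=(0,0,z_*)$ where this function has modulus $h$, and define
\begin{equation}
c=P(e^{iqz_*}),\qquad b(y_3)=c^{-1}P\bigl(e^{iq(z_*+y_3/K)}\bigr).
\end{equation}
Then $|c|=h$, $|b|\geq1$, and $b(0)=1$.

Each derivative in $y$ or $s$ multiplies a background mode by a factor of modulus at most $q5^\ell/K$, which is less than one for large $\ell$. Thus every derivative of $U$ of positive order in these variables is at most $q5^{2\ell}/K=o(1)$. It follows that $b=1+o(1)$ in $C^r[-R,R]$, and
\begin{equation}
\label{bg}
c^{-1}U\bigl(x_*+y/K,\,t_j+s/K^2\bigr)=b(y_3)+o(1)
\end{equation}
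in $C^r(Y)$.

\subsection{Focusing pulses}

Let $f$ be one term of a pattern, depending on $d=2$ or $3$ coordinates, and let $w=e^{is\nabla^2}f$. Identify $\Z^d$ with the corresponding coordinate sublattice of $\Z^3$. Poisson summation gives the periodic free wave
\begin{equation}
\label{pulse}
\begin{split}
W(x,t)&=\sum_{n\in\Z^d}w\bigl(K(x-2\pi n),K^2t\bigr)\\
&=(2\pi K)^{-d}\sum_{k\in\Z^d}\hat f(k/K)\,e_k(x,t).
\end{split}
\end{equation}
For $|s|\le R$ the function $w$ and its derivatives decay rapidly in the $d$ coordinates. On $Y$ the images with $n\neq0$ are at distance at least $\pi K|n|_\infty$, so
\begin{equation}
\label{focus}
W(y/K,s/K^2)=w(y,s)+o(1)\quad\text{in }C^r(Y).
\end{equation}

At the other multiples of $2\pi/q$ the pulse is weak everywhere. For $a\not\equiv0\pmod q$, the evaluation of the quadratic Gauss sum gives
\begin{equation}
e^{-2\pi iak^2/q}=\sum_{n=0}^{q-1}\chi_n\,e^{-2\pi ink/q},\qquad|\chi_n|=q^{-1/2},
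\end{equation}
for all integers $k$. Apply this in each of the $d$ coordinates. Then $W(x,t+2\pi a/q)$ is a sum of the $q^d$ translates $W(x-2\pi n/q,t)$, with coefficients of modulus $q^{-d/2}$.

Let $\partial$ be any derivative of order at most $r$ in $(y,s)$. For $K\geq q$, $|s|\le R$, and all $y\in\R^3$, we obtain
\begin{equation}
\label{cross}
\begin{split}
&\bigl|\partial\,[W(y/K,\,2\pi a/q+s/K^2)]\bigr|\\
&\qquad\le q^{-d/2}\sum_{n\in\Z^d}\bigl|\partial w(y-2\pi Kn/q,s)\bigr|\le\frac Cq .
\end{split}
\end{equation}
The last step uses rapid decay and the fact that the lattice in the sum has spacing at least $2\pi$.

Let $W_j$ be the sum of the waves (\ref{pulse}) over the three terms of $f_j$. Define
\begin{equation}
\begin{split}
G(x,t)&=c\sum_{j=1}^JW_j(x-x_*,t-t_j),\\
H(x,t)&=G(x,t)+\overline{G(-x,-t)}=\sum_kH_ke_k .
\end{split}
\end{equation}
Adding the mirror image makes the coefficients $H_k$ real.

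Near $t=t_i$, the pulses in $H$ are evaluated near the times $t_i-t_j$ and $-t_i-t_j$. By the choice of the $a_j$, estimate (\ref{cross}) applies to all of them except the pulse $j=i$ in $G$. To that pulse we apply (\ref{focus}). Hence, for $i=0,\dots,J$,
\begin{equation}
\label{H}
\begin{split}
\bigl\|c^{-1}H(x_*+y/K,t_i+s/K^2)&-e^{is\nabla^2}f_i\bigr\|_{C^r(Y)}\\
&\le C/q+o(1).
\end{split}
\end{equation}
We now fix $q$ so large that this $C/q$ is below $\varepsilon/5$.

By (\ref{pulse}), $H_k$ vanishes for $|k|_\infty>\Lambda K$, and otherwise
\begin{equation}
|H_k|\le Ch\bigl(K^{-3}+K^{-2}\delta_{k_1,0}+K^{-2}\delta_{k_2,0}\bigr).
\end{equation}
In particular $|H_k|\le1$ for large $\ell$, and
\begin{equation}
\label{spread}
\sum_k|H_k|\le Ch,\qquad\sum_{k_1,k_2}\max_{k_3}|H_k|\le\frac{Ch}K .
\end{equation}

\subsection{Equal-amplitude sampling}

Select each $k$ independently with probability $|H_k|$, and give it the sign $\sigma_k=\operatorname{sgn}H_k$. Let $\xi_k\in\{0,1\}$ record whether $k$ is selected. Put
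\begin{equation}
\phi_0=U+\sum_k\sigma_k\xi_ke_k=U+H+Z,
\end{equation}
where $Z=\sum_k(\sigma_k\xi_k-H_k)e_k$ has mean zero. We show that, with probability tending to one, $\phi_0$ has the form (\ref{seed}) with $S$ right-angle-free, and $Z$ is uniformly small.

Consider first the event that a selected point shares its third coordinate with a background point or with another selected point. By (\ref{spread}) and (\ref{h}), its probability is at most
\begin{equation}
(5^\ell+Ch)\,Ch/K=o(1).
\end{equation}
Outside this event the selected and background points form a set $S$ with distinct third coordinates, and all amplitudes of $\phi_0$ are $\pm1$.

The background points are collinear, so any right triangle in $S$ contains a selected point $k$. Fix its other vertices $p,p'$, with $p_3\neq p_3'$, and fix $k_1,k_2$. A right angle at $p$ or at $p'$ is a nontrivial linear equation for $k_3$. A right angle at $k$ is a monic quadratic equation for $k_3$. So at most four values of $k_3$ are possible. By (\ref{spread}), the sum of $|H_k|$ over all such $k$ is at most $Ch/K$. Now sum over $p,p'$, using independence. The probability of a right triangle with distinct third coordinates is at most
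\begin{equation}
(5^\ell+Ch)^2\,Ch/K\le C\,5^{-\ell/2}=o(1).
\end{equation}

It remains to bound $Z$. A derivative $\partial$ of order at most $r$ in $(y,s)$ multiplies each of its modes by a factor of modulus at most $C$. At a fixed point, the real and imaginary parts of $\partial Z$ are therefore sums of independent centered variables. These are bounded by $C$, and their total variance is at most $Ch$ by (\ref{spread}).

For such a sum $X$, with terms bounded by $b_0$ and total variance at most $v_0$, Bernstein's inequality states that
\begin{equation}
\operatorname{Prob}(|X|>z)\le2\exp\Bigl(-\frac{z^2}{2v_0+2b_0z/3}\Bigr).
\end{equation}
It gives $\operatorname{Prob}(|\partial Z|>\varepsilon h/10)\le4e^{-\eta h}$, with $\eta>0$ independent of $\ell$.

The sum $\partial Z$ has at most $CK^3$ modes, with frequencies at most $CK^2$. Its gradient in $(x,t)$ is thus at most $CK^5$. Take a grid in the space-time torus with spacing at most $K^{-6}$ and at most $CK^{24}$ points. A union bound over the grid and over the derivatives $\partial$ shows that
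\begin{equation}
\label{noise}
\sup_{x,t}|\partial Z|\le\varepsilon h/10+C/K<\varepsilon h/5
\end{equation}
for all $\partial$, except with probability $CK^{24}e^{-\eta h}$. This tends to zero, because $K=5^{3\ell}$ while $h\geq(11/4)^{\ell/2}$.

For large $\ell$, then, some selection is right-angle-free and satisfies (\ref{noise}). Adding the cutoff error to the errors in (\ref{bg}), (\ref{H}), and (\ref{noise}) gives at most $3\varepsilon/5+o(1)$. This proves Result~\ref{approx}.

\section{Poincar\'e recurrence of vortex tangles}
\label{sec:tangles}

Once $\phi_0$ and $K$ are fixed, Result~\ref{exist} gives $\|\phi_g-\phi_0\|=O(g)$. The inequality (\ref{target}) is strict, so \emph{it holds with $\phi_g$ in place of $\phi_0$ for all sufficiently small $g$}. Since $\phi_g$ is exactly periodic, it holds again in every cycle, with the same error.

\subsection{Knots and links}

A vortex is \emph{simple} if the real differential of $\phi$ has rank two along it. It then carries one quantum of circulation.

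\begin{result}
\label{main}
Let $\Gamma_1,\dots,\Gamma_J$ be any smooth links in $\R^3$. There is $\gamma_0>0$ with the following property. Whenever $|g|\rho L^2<\gamma_0$, Eq.~(\ref{GP}) has, for a suitable $\mu$, an analytic solution of mean density $\rho$ and period $T=L^2/2\pi$ such that:
\begin{enumerate}
\item it has no vortices at the times $nT$, $n\in\Z$;
\item there are $0<t_1<\dots<t_J<T$ such that, at each time $t_j+nT$, its entire vortex set is simple, lies inside a fundamental cube, and is isotopic there to $\Gamma_j$.
\end{enumerate}
The ratios $t_j/T$ can be prescribed to any accuracy, with $\gamma_0$ depending on the prescription. For arbitrary $g$, $\rho$, $L$ and any integer $\lambda\geq1$ obeying (\ref{range}), the same holds in each of $\lambda^3$ cells of side $L/\lambda$, with $T$ replaced by $T/\lambda^2$.
\end{result}

To prove this, we first encode each link $\Gamma$ as a pattern. The Pontryagin-Thom construction, applied to a Seifert surface of $\Gamma$, gives a smooth unimodular function on $\R^3\setminus\Gamma$. It equals $1$ outside a bounded set, and equals $\zeta/|\zeta|$ near $\Gamma$, where $\zeta$ is a complex normal coordinate. Multiply it by a function that is positive off $\Gamma$, equals $|\zeta|$ near $\Gamma$, and equals $1$ far away. The product $F=1+f$ has $f$ smooth and compactly supported, and its zero set is $\Gamma$, with all zeros simple.

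By compactness there is $0<\delta<1$ such that, at every point, either $|F|\geq\delta$ or both singular values of $dF$ are at least $\delta$. Take one $\delta$ for all $J$ links, and take $R$ so that all supports lie in $(-R,R)^3$. Apply Result~\ref{approx} with $r=1$ and $\varepsilon\le\delta/20$, and take $g$ small enough for (\ref{target}) to hold for $\phi_g$. Write
\begin{equation}
\Psi_j(y)=c^{-1}\phi_g(x_*+y/K,t_j).
\end{equation}

For $j=0$ we have $|\Psi_0|\geq|b|-\varepsilon>0$ throughout the box. For $j\geq1$ the same bound holds where $|y_3|\geq R$, because $f_j$ vanishes there.

In the slab $|y_3|\le R$ we have $\|\Psi_j-F_j\|_{C^1}<2\varepsilon$. By the choice of $\delta$, every function on the segment from $F_j$ to $\Psi_j$ has only simple zeros. These zeros lie in the support of $f_j$, since $F_j=1$ elsewhere. The zero sets along the segment therefore form a smooth isotopy from $\Gamma_j$ to the zero set of $\Psi_j$.

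This proves the two assertions for $\phi_g$. The rescaling (\ref{scale}) gives all the stated values of $g$, $\rho$, and $L$, and completes the proof of Result~\ref{main}.

For example, one solution can be vortex-free, then contain a single trefoil, then only the Borromean rings, and then return exactly to its initial state. Since their vortex topology changes, these solutions are neither stationary states nor traveling waves.

\subsection{Quadrupolar configuration (8 lines)}

The twisting in Ref.~\cite{YVV} was displayed for eight initially straight lines. Let $Q$ be a smooth complex function on the plane, equal to $1$ outside a disc, whose only zeros are four simple ones of alternating sign at the corners of a square. It exists because the total winding number is zero. Put
\begin{equation}
F(y)=Q(y_2,y_3-a)+Q(y_1,y_3+a)-1,
\end{equation}
with $a$ so large that the two nonconstant parts lie in $y_3>0$ and $y_3<0$. Then $F-1$ is a pattern. The zeros of $F$ are eight straight lines, forming two orthogonal quadrupoles.

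The preceding proof applies to this pattern, with the slab regarded as periodic in $y_1$ and $y_2$. The constant $\delta$ does not depend on $K$, because $F$ is invariant along each line. So at the corresponding time the vortex set consists of exactly eight lines, each winding once around the box.

These lines are nearly straight. At a zero of $\Psi_j$ we have $|F|<2\varepsilon$, so the point is within $O(\varepsilon)$ of an unperturbed line, in the variable $y$. The tangent there is the kernel of $d\Psi_j$, which makes an angle $O(\varepsilon)$ with the kernel of $dF$.

This configuration can be placed anywhere in the list of Result~\ref{main}. Eight lines that are as straight as we please can thus give way to any chosen knots and then return, with $g\neq0$. They have precisely the same shape after any number of cycles.

\subsection{Reconnection events}

Estimate (\ref{target}) also controls the motion near each $t_j$. We combine it with the following approximation theorem (Ref.~\cite{EPS}, Theorem 1.2 and Remark 1.3). Let $\Omega\subset\R^4$ be a bounded open set with smooth boundary, each of whose time slices has connected complement in $\R^3$. Let $v$ be smooth up to the boundary and solve $i\partial_sv+\nabla^2v=0$ in $\Omega$. Then, on any compact subset of $\Omega$, $v$ is a $C^r$ limit of waves $e^{is\nabla^2}f$ with $f$ Schwartz.

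Apply this to $v-1$, use the resulting $f$ as a pattern, and take $R$ large. Then the rescaled $\phi_g/c$ is as close to $v$ as we wish in $C^r$ on that compact set, once in every cycle. Any compact piece of a space-time vortex surface on which $v$ vanishes transversally therefore recurs, up to an arbitrarily small deformation.

A concrete example, of the type studied in Ref.~\cite{NW}, is
\begin{equation}
v=y_1^2-y_2^2-2s+i(y_3+y_3^2).
\end{equation}
Near the origin its vortices are the hyperbolas $y_3=0$, $y_1^2-y_2^2=2s$, which reconnect at $s=0$. The zero surface is transversal in space-time, and $s$ has a nondegenerate saddle on it. Both properties persist under $C^2$-small perturbations. So there are exactly periodic solutions of (\ref{GP}) with such a reconnection in every cycle, the separation of the lines scaling as the square root of the time to reconnection.

\section{Eliminating Kelvin waves}
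\label{sec:kelvin}

Finally we show why the amplitudes had to be equal. The calculation is ordinary first-order averaging. Take $L=2\pi$ and remove $\mu$ by a phase. For initial data $u=\sum u_ke^{ik\cdot x}$ use the algebra norm $\|u\|_*=\sum(1+|k|)|u_k|$, which controls first derivatives.

The function $v(t)=e^{-it\nabla^2}\phi(t)$ obeys $\dot v=-ig\,\mathcal N(t,v)$, where
\begin{equation}
\mathcal N(t,v)=e^{-it\nabla^2}\bigl(|e^{it\nabla^2}v|^2e^{it\nabla^2}v\bigr).
\end{equation}
On the ball $\|v\|_*\le2\|u\|_*$, this map is bounded by $8\|u\|_*^3$ and has Lipschitz constant $12\|u\|_*^2$. For $0\le8|g|t\|u\|_*^2\le1$ the solution stays in that ball, and $\|v(t)-u\|_*\le8|g|t\|u\|_*^3$. Replacing $v$ by $u$ in the integral equation then costs at most $48g^2t^2\|u\|_*^5$.

By (\ref{angle}), the average of $\mathcal N(t,u)$ over one period is
\begin{equation}
\cR(u)=\sum_{(p-p')\cdot(p''-p')=0}u_p\bar u_{p'}u_{p''}\,e^{i(p-p'+p'')\cdot x}.
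\end{equation}
So after $n$ cycles, in the range above,
\begin{equation}
\label{drift}
\phi(2\pi n)=u-2\pi i\,ng\,\cR(u)+O\bigl(n^2g^2\|u\|_*^5\bigr).
\end{equation}
For smooth $u$, a simple vortex is displaced by a normal vector $\delta x$ with
\begin{equation}
\delta x\cdot\nabla u=2\pi i\,ng\,\cR(u)+O(n^2g^2).
\end{equation}
Unless $\cR(u)$ vanishes on the line, the displacement grows linearly with the number of cycles. This agrees qualitatively with the progressive twisting seen in Ref.~\cite{YVV}.

\begin{result}
\label{converse}
Let $u=\sum_{k\in S}u_ke^{ik\cdot x}$, with $S$ right-angle-free and the $u_k$ real and nonzero. The following are equivalent:
\begin{enumerate}
\item all $|u_k|$ are equal;
\item there are nonzero couplings $g_i\to0$ and data $u^{(i)}\to u$ in $\|\cdot\|_*$ whose solutions return to $u^{(i)}$ at $t=2\pi$, up to a constant phase.
\end{enumerate}
\end{result}

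The first statement implies the second by Result~\ref{exist} and a change of normalization. Conversely, suppose the solution returns to $e^{i\theta_i}u^{(i)}$. By (\ref{drift}),
\begin{equation}
g_i^{-1}(e^{i\theta_i}-1)\,u^{(i)}\to-2\pi i\,\cR(u),
\end{equation}
so $\cR(u)$ is a scalar multiple of $u$. Without right angles, the coefficient of $\cR(u)$ at $k\in S$ is $(2\sum_p|u_p|^2-|u_k|^2)u_k$. Hence $|u_k|$ does not depend on $k$, which proves the result.

For the waves (\ref{seed}), $\cR(u)=\nu u$ vanishes on every vortex, so the first-order twist is absent. Result~\ref{exist} shows that an $O(g)$ correction to the initial state removes the twist completely.

\section{Conclusion}

Fast Poincar\'e recurrence in a BEC is not confined to the free limit or to simple vortex arrays. The interacting GP equation has analytic solutions that recur exactly with the free period, for a full interval of couplings. In each cycle their vortex set can pass through any finite list of knots and links, through nearly straight quadrupoles, and through prescribed reconnections.

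The scope of the result is limited in three ways. First, the solutions are special, and we make no claim about their stability. Second, they are weakly nonlinear on the scale of their spatial period. The threshold $\gamma_0$ depends on the prescribed vortices and has not been estimated, and strong coupling is reached only by subdividing the box. The vortices have transverse scale $1/K$ and are shaped by interference, well below the healing length. Third, the statements concern the continuum equation (\ref{GP}), and not the lattice-gas map at a fixed grid size.

It remains open whether exact fast recurrence with arbitrary topology is possible when the vortices are many healing lengths apart.

\end{document}
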